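\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Optimal validation of instrumental regression estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show how to choose among arbitrary estimators of a nonparametric instrumental regression when the loss is the distance to the structural function, rather than the projected error that hold-out criteria measure. The procedure satisfies a finite-sample oracle inequality with leading constant one and an observable remainder, whatever the joint distribution of the regressor and the instruments. With $M$ candidates, smoothness $s$, degree of ill-posedness $a$, and a first stage that is not too complex, the remainder is of order $(\log M/n)^{s/(s+a)}$. This rate is optimal, and it is attained without knowledge of $s$, $a$, or the conditional expectation operator. It is polynomially smaller than the minimax estimation risk unless $M$ is exponentially large. As an application, we select the penalty of one-step smoothing splines and prove that, for typical structural functions, the resulting loss is asymptotically that of the best penalty.
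\end{abstract}

\section{Introduction}

Our starting point is the instrumental regression model
\begin{equation}\label{model}
Y=g_0(Z)+\varepsilon,\qquad E[\varepsilon\mid W]=0,
\end{equation}
in which $Z$ is endogenous and $W$ is a vector of instruments. The structural function $g_0$ can be estimated by series \citep{NP03}, kernels \citep{HH05,DFFR11}, neural networks \citep{HLLT17}, kernel ridge methods \citep{SSG19}, or the one-step smoothing splines of \citet{BLL23}, hereafter BLL. A practitioner must choose a method and its tuning parameters.

In ordinary regression a validation sample settles this choice. With a validation sample of size $n$, one can match the best of $M$ arbitrary estimators up to a squared error of order $\log M/n$ \citep{Nem00,Tsy03}, and cross-validated splines are asymptotically as good as the best spline \citep{Li86}. Under endogeneity, validation residuals only reveal the error after its projection on the instruments, and a large structural error can have a small projection. BLL choose their penalty with such a criterion and leave the properties of the selected estimator open.

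Existing theory takes two routes. The first tunes one particular estimator. \citet{LM09}, \citet{JS10}, \citet{Hor14}, and \citet{CCK25} select the dimension of a series, and \citet{TS26} select a Tikhonov penalty by a discrepancy principle. These rules attain good rates, up to constants or logarithms, but they do not compare different methods. The second route validates on an estimate of the projected error, possibly penalized or debiased, and passes to the structural error through a source condition \citep{Li24,GRR25}. The resulting bounds involve the source condition and the error in the estimated operator, and do not match the structural loss of the best candidate. For inverse problems with a known operator, \citet{ADP18} aggregate elements of a dictionary, and \citet{JN21} aggregate arbitrary points through pairwise tests. To our knowledge, neither a sharp structural oracle inequality for arbitrary candidates nor the optimal remainder is available for \eqref{model}.

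We provide both. First, we construct an estimator $\widehat f$ such that, with high probability,
\begin{equation}\label{goal}
\|\widehat f-g_0\|^2\le\min_{k\le M}\|f_k-g_0\|^2+8\rho^2
\end{equation}
for any candidates $f_1,\dots,f_M$. The remainder $\rho$ is computed from the data and a smoothness class containing $g_0$. The inequality needs no completeness, source, link, or first-stage condition. Second, we determine the smallest possible remainder. For a general design it is governed by a modulus of continuity. Under the usual link condition it is
\[
\left(\frac{\log M}{n}\right)^{s/(s+a)},\qquad\text{whereas the minimax estimation risk is}\qquad n^{-2s/(2s+2a+d)},
\]
with $d$ the dimension of $Z$ \citep{CR11}. Choosing among estimators is thus strictly easier than estimating, and its exponent does not depend on the dimension. Our procedure attains this rate adaptively, under a first-stage condition whose threshold we show to be sharp. Third, we obtain an asymptotically optimal choice of the penalty for the estimator of BLL.

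Several of our tools are borrowed. The reduction of estimator selection to finitely many linear functionals goes back to \citet{Yat85} and \citet{Gol09}, and our last step is the $Q$-aggregation of \citet{DRZ12}. We bound the error of a functional by its worst-case bias plus a noise term, as in \citet{Don94} and \citet{AK18}; see \citet{BJ16} for functionals in \eqref{model}. The main difficulty is to find valid instruments for these functionals when the operator is unknown. We do so with a recursion inspired by the golfing scheme of \citet{Gro11} for matrix completion.

Section \ref{s2} describes the procedure, and Section \ref{s3} analyzes it for a general design. Section \ref{s4} derives the optimal rates. Section \ref{s5} treats one-step splines, and Section \ref{s6} the partly linear model. Section \ref{s7} lists what remains open. All proofs are in the appendices.

\section{Our procedure}\label{s2}

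\subsection{General formulation}

The candidates $f_1,\dots,f_M$ come from a training sample, on which we condition. We observe an independent validation sample $(Y_i,Z_i,W_i)$, $i=1,\dots,n$, with $n\ge4$. The loss is a Hilbert seminorm $\|\cdot\|$ with inner product $\ip{\cdot}{\cdot}$. The leading example is the norm of $L^2(\nu)$ for a given measure $\nu$, applied to the function or to a derivative. We call the distribution of $(Z,W)$ the \emph{design}.

Write $Th=E[h(Z)\mid W]$ and $\|Th\|_W^2=E[(Th)^2]$. For a positive semidefinite kernel $\omega$ and an independent copy $(Z',W')$ of $(Z,W)$, let
\[
|h|_\omega^2=E[h(Z)\,\omega(W,W')\,h(Z')].
\]
The criterion of BLL, which builds on \citet{Bie82}, estimates $|f-g_0|_\omega^2$. Two-stage criteria estimate $\|T(f-g_0)\|_W^2$. Neither can deliver \eqref{goal}. Indeed, take $h_2$ with $|h_2|_\omega>0$. If $T$ is compact, there is $h_1$ with $\|h_1\|=2\|h_2\|$ and $\|Th_1\|_W$ as small as we like. Both criteria then prefer $g_0+h_1$ to $g_0+h_2$, even with infinite data.

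We start instead from the identity
\begin{equation}\label{diff}
\|f_k-g\|^2-\|f_l-g\|^2=\|f_k\|^2-\|f_l\|^2-2\ip{f_k-f_l}{g}.
\end{equation}
Comparing the candidates only requires a function $\widetilde g$ that is close to $g_0$ along the directions
\[
\mathcal U=\left\{\frac{f_k-f_l}{\|f_k-f_l\|}:\ k<l,\ \|f_k-f_l\|>0\right\}.
\]
We call $\widetilde g$ the \emph{referee}. It need not be a good estimator of $g_0$ in norm. Given $\widetilde g$, we either select a candidate or take a convex combination $f_\theta=\sum_k\theta_kf_k$:
\begin{equation}\label{agg}
\widehat k\in\arg\min_k\|f_k-\widetilde g\|,\qquad
\widehat f=f_{\widehat\theta},\quad
\widehat\theta\in\arg\min_\theta\Big\{\|f_\theta-\widetilde g\|^2+\sum_k\theta_k\|f_k-\widetilde g\|^2\Big\},
\end{equation}
where $\theta$ ranges over the probability simplex.

\subsection{Closed-form instruments}

The referee uses a level $\alpha\in(0,1/2)$, a noise bound $\sigma$, and two finite families. The family $\mathcal H$ consists of reproducing kernel Hilbert spaces of functions of $Z$ whose unit balls $\G_H$ are nested. The family $\mathcal K$ consists of positive semidefinite kernels $\omega$ on the instruments. Let $\bar L=\lceil\log_2n\rceil$, and let $\mathcal B$ be the set of all
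\[
b=(H,\omega,\tau,L),\qquad H\in\mathcal H,\quad\omega\in\mathcal K,\quad \tau\in\{2^i/n:0\le i\le2\bar L\},\quad1\le L\le\bar L.
\]
We use all elements of $\mathcal B$ at once, so none of them has to be chosen.

Fix $u\in\mathcal U$ and $b\in\mathcal B$. Let $\Phi_z\in H$ satisfy $h(z)=\ip{h}{\Phi_z}_H$. Take disjoint blocks of observations $I_0,\dots,I_L$ of size $m=\lfloor n/(L+1)\rfloor\ge n/(4L)$. Form the matrices $\bm G=[\Phi_{Z_i}(Z_j)]$ and $\bm\Omega=[\omega(W_i,W_j)]$, with $i,j\in I_0$. Start from $d_0(z)=\ip{u}{\Phi_z}$ and define, for $t=1,\dots,L$,
\begin{align}
q_t(w)&=\sum_{i\in I_0}c_{t,i}\,\omega(w,W_i),\qquad
\bm c_t=m(\bm{G\Omega}+m^2\tau\bm I)^{-1}\big(d_{t-1}(Z_i)\big)_{i\in I_0},\label{q}\\
d_t&=\frac1m\sum_{i\in I_0}q_t(W_i)\Phi_{Z_i}-\frac1m\sum_{i\in I_t}q_t(W_i)\Phi_{Z_i}.\label{d}
\end{align}

The function $q_1$ has a simple meaning. If $\widehat g$ minimizes the one-step criterion on $I_0$ with penalty $\tau\|g\|_H^2$, then $\ip{u}{\widehat g}=m^{-1}\sum_{i\in I_0}q_1(W_i)Y_i$. But $q_1$ depends on the endogenous regressors in $I_0$, so it is not a valid instrument there. It is valid on $I_1$, where it estimates a slightly different functional. The discrepancy is $d_1$, which is observed. The next block corrects it, and so on.

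Set $x=\log(M^2|\mathcal B|\bar L/\alpha)$. Let $\mathcal C$ be the set of functions $g$ such that
\begin{equation}\label{tests}
\Big|\frac1m\sum_{i\in I_t}q_t(W_i)\big(Y_i-g(Z_i)\big)\Big|\le v_t:=\frac\sigma m\Big(2x\sum_{i\in I_t}q_t(W_i)^2\Big)^{1/2}
\end{equation}
for all $u$, $b$, and $t$. Take the smallest ball $\G_H$ that meets $\mathcal C$, and let $\widetilde g$ be the element of $\mathcal C$ with minimal norm in that space. Set $\widetilde g=0$ if no ball meets $\mathcal C$. The referee is therefore the smoothest function that passes the moment tests \eqref{tests}. It is found by quadratic programming, and it is a spline when $H$ is a Sobolev space on an interval.

Finally, define the observable quantities
\begin{equation}\label{rho}
\rho_H(u)=\min_{b}\bigg\{\Big\|d_0-\frac1m\sum_{t=1}^L\sum_{i\in I_t}q_t(W_i)\Phi_{Z_i}\Big\|_H+\sum_{t=1}^Lv_t\bigg\},\qquad\rho_H=\max_{u\in\mathcal U}\rho_H(u),
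\end{equation}
where the minimum is over the $b\in\mathcal B$ with first component $H$.

\section{Finite-sample analysis}\label{s3}

\begin{assumption}\label{a1}
(a) The validation sample is i.i.d., and $E[e^{t\varepsilon}\mid W]\le e^{\sigma^2t^2/2}$ for all $t\in\mathbb R$.
(b) Each $H\in\mathcal H$ is separable with a bounded measurable kernel, and $\|\cdot\|$ is continuous on $H$.
(c) Each $\omega\in\mathcal K$ has the form $\omega(w,w')=\ip{\psi(w)}{\psi(w')}_{\mathcal F}$ for a separable Hilbert space $\mathcal F$. It satisfies $\omega(w,w)\le K_\omega$ with $K_\omega\ge1$, and $E[q(W)\omega(W,W')q(W')]\le E[q(W)^2]$ for all $q$.
\end{assumption}

Part (c) is a normalization, and it implies $|h|_\omega\le\|Th\|_W$. The number $K_\omega$ plays the role of the number of instruments. The kernel of BLL qualifies with $K_\omega=1$. If $W$ has a density at most $\bar f$ on $[0,1]^p$, the histogram kernel $(K/\bar f)1\{w,w'\text{ lie in the same cell}\}$ on $K$ equal cubes qualifies with $K_\omega=K$.

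\begin{theorem}\label{t1}
Under Assumption \ref{a1}, with probability at least $1-\alpha$, every $H\in\mathcal H$ with $g_0\in\G_H$ satisfies
\begin{equation}\label{ref}
|\ip{u}{\widetilde g-g_0}|\le2\rho_H(u)\quad\text{for all }u\in\mathcal U,
\end{equation}
and consequently
\begin{equation}\label{oracle}
\|\widehat f-g_0\|^2\le\min_k\|f_k-g_0\|^2+8\rho_H^2,\qquad
\|f_{\widehat k}-g_0\|\le\min_k\|f_k-g_0\|+4\rho_H.
\end{equation}
\end{theorem}

The theorem holds for every design. If the instruments are weak or $g_0$ is not identified, $\rho_H$ may be large, and the user sees it. By \eqref{diff}, the bound \eqref{ref} also gives simultaneous confidence intervals for all differences of squared structural losses.

The next result bounds $\rho_H(u)$ by the size, in the direction $u$, of the smooth functions that the instruments barely detect. It is the main technical step. Throughout, $y=\log(36n/\alpha)$.

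\begin{proposition}\label{p1}
Let Assumption \ref{a1} hold and fix $b=(H,\omega,\tau,L)\in\mathcal B$. Define $\kappa=\sup_{h\in\G_H}\|h\|_\infty$ and
\[
\mathcal E=\Big\{h\in H:\frac{|h|_\omega^2}{\tau}+\|h\|_H^2\le1\Big\},\qquad
\eta^2=\frac{64y}{m\tau}\Big(\sup_{h\in\mathcal E}\|h\|_\infty^2+K_\omega\sup_{h\in\mathcal E}E[h(Z)^2]\Big).
\]
If $K_\omega y\le m$ and $\eta\le1/2$, then with probability at least $1-\alpha$, for all $u\in\mathcal U$,
\[
\rho_H(u)\le\bigg\{3+\eta^L\sqrt{1+\kappa^2/\tau}+5\sigma\sqrt{\frac{2x}{m\tau}}\bigg\}\sup_{h\in\mathcal E}\ip uh.
\]
\end{proposition}

To discuss optimality, call $\|f-g_0\|^2-\min_k\|f_k-g_0\|^2$ the \emph{regret} of an estimator $f$. Fix a design and a class $\G$. The \emph{price of validation} $\Delta_n(M)$ is the infimum of all $\Delta$ with the following property. For every list of $M$ candidates, some estimator has regret at most $\Delta$ with probability at least $3/4$, for all $g_0\in\G$ and all errors obeying Assumption \ref{a1}(a). This estimator may use the design and $\G$, so lower bounds on $\Delta_n(M)$ apply even when $T$ is known.

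\begin{theorem}\label{t2}
Let Assumption \ref{a1} hold. Take $H\in\mathcal H$, $\G=\G_H$, and $A\ge1$ such that $\max(\|h\|_\infty,\|h\|)\le A\|h\|_H$ and $E[h(Z)^2]\le A^2\|h\|^2$ on $H$. Suppose that some $\omega\in\mathcal K$ with $4K_\omega y\bar L\le n$ satisfies
\begin{equation}\label{fs}
\|Th\|_W^2\le A|h|_\omega^2+e^2\|h\|^2\quad\text{for all }h\in H.
\end{equation}
Put $\bar e^2=e^2+K_\omega y\bar L/n$ and $\ell=(x+y)\bar L$. There is a constant $C$, depending only on $A$ and $\sigma$, for which the following holds when $n\ge\max(C,\ell)$. Let
\begin{align*}
\delta_n&=\sup\{\|h\|:h\in\G,\ \|Th\|_W^2\le1/n\},\\
\delta_*&=\sup\{\|h\|:h\in\G,\ \|Th\|_W^2\le C(\ell/n+\bar e^2\|h\|^2)\}.
\end{align*}
(a) With probability at least $1-\alpha$, $\rho_H\le C\delta_*$.
(b) For all $M\ge2$, $\Delta_n(M)\ge\delta_n^2/C$.
(c) If $n\bar e^2\delta_n^2\le1/(2C)$, then $\delta_*^2\le2(1+C\ell)\delta_n^2$.
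\end{theorem}

Condition \eqref{fs} only defines the approximation error $e$ of the kernel, and $\bar e$ is an ordinary first-stage estimation rate. For example, let the loss be the norm of $L^2(\nu)$ and let $W$ have a density bounded above and below on $[0,1]^p$. If the conditional density of $Z$ is $\beta$-H\"older in $w$ with $\beta\le1$, histograms give $\bar e\approx n^{-\beta/(2\beta+p)}$ up to logarithms.

The theorem identifies the price design by design in two regimes. First, suppose that the product $\bar e\delta_n$ is below a small multiple of $n^{-1/2}$. Then our regret is within a factor of order $\ell$ of the best regret achievable with $T$ known, and $\ell$ is of order $\log^2n$ when $M|\mathcal B|/\alpha$ is polynomial in $n$. Second, suppose that the problem is severely ill-posed, so that $\delta_n$ is of the order of a power of $1/\log n$. If $\bar e$ and $\ell/n$ are polynomially small, then $\delta_*\asymp\delta_n$, and our regret is optimal up to a constant.

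\section{Optimal rates}\label{s4}

We now find the exact dependence on $M$ in mildly ill-posed problems. Let $(\varphi_j)_{j\ge1}$ be an orthonormal basis of $L^2(\nu)$, and let $\Pi_J$ be the projection on its first $J$ elements. For $h=\sum_jh_j\varphi_j$ write $\|h\|_s^2=\sum_jj^{2s}h_j^2$. The loss is $\|\cdot\|_r$ for a given $r\ge0$, where $r>0$ corresponds to derivatives. Given a radius $R\ge1$, we let $\mathcal H$ consist of the spaces with norms
\[
\|\cdot\|_{s'}/R,\qquad s'=\max(1/2,r)+i/\log n,\quad1\le i\le\log^2n.
\]

\begin{assumption}\label{a2}
There are $A\ge1$, $a\ge0$, and $\gamma\ge0$ such that:

(a) $\sum_{j\le J}\varphi_j(z)^2\le AJ$ for all $J$ and $z$, and the law of $Z$ is at most $A\nu$.

(b) $|\mathcal K|\le(\log n)^A$, and for every $J$ with $AJ^\gamma\le n$ some $\omega\in\mathcal K$ satisfies $K_\omega\le AJ^\gamma$ and
\[
\|\Pi_Jh\|_0^2\le A\big(J^{2a}|h|_\omega^2+\|h-\Pi_Jh\|_0^2\big)\quad\text{for all }h\in L^2(\nu).
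\]

(c) $\|T\varphi_j\|_W^2\le Aj^{-2a}$ for all $j$.
\end{assumption}

Part (b) says that about $J^\gamma$ instruments detect the first $J$ coordinates of $h$. It follows from either of two familiar sets of conditions. One is the link condition $\|Th\|_W^2\ge c\sum_jj^{-2a}h_j^2$, together with \eqref{fs} on $L^2(\nu)$ for $e^2=cJ^{-2a}/2$. The other is that $|h|_\omega\ge cJ^{-a}\|h\|_0$ on the range of $\Pi_J$, and $\|Th\|_W\le CJ^{-a}\|h\|_0$ on its orthogonal complement. Series estimators are usually studied under conditions of this second kind with $\gamma=1$ \citep{CR11,CC18}. Part (c) is a reverse link condition, used only for lower bounds.

\begin{theorem}\label{t3}
Let $s>\max(1/2,r)$ and $\gamma<2s$. There is a constant $C$, depending only on $(s,r,a,\gamma,A,\sigma)$, such that the following holds for $n\ge C$.

(a) Let Assumptions \ref{a1} and \ref{a2}(a,b) hold. Suppose $\|g_0\|_s\le R\le\log n$, $\alpha\ge1/n$, and $\log M\le n^{1/(2s+2a+1)}$. With probability at least $1-2\alpha$, both inequalities in \eqref{oracle} hold for some $H$ with
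\[
\rho_H^2\le CR^2\left(\frac{\log(M/\alpha)+\log\log n}{n}\right)^{(s-r)/(s+a)}.
\]

(b) Let Assumption \ref{a2}(a,c) hold and $\G=\{g:\|g\|_s\le R\}$. For all $M\ge2$,
\[
\Delta_n(M)\ge\frac1C\min\bigg\{\Big(\frac{\log M}{n}\Big)^{(s-r)/(s+a)},\ n^{-2(s-r)/(2s+2a+1)}\bigg\}.
\]
\end{theorem}

Take $R$ fixed and $\alpha=1/8$. Under Assumptions \ref{a1} and \ref{a2}, we obtain
\[
\Delta_n(M)\asymp\Big(\frac{\log M}{n}\Big)^{(s-r)/(s+a)}\qquad\text{whenever}\qquad\log\log n\le\log M\le n^{1/(2s+2a+1)}.
\]
The procedure that attains this rate does not use $s$, $a$, $\gamma$, or $T$. The second term in (b) is the minimax estimation rate \citep{HH05,CR11,CC18}. For longer lists, validation is therefore no easier than estimation.

For lists of polynomial length the gap is large. With $s=2$, $a=1$, and $r=0$, the price is $(\log n/n)^{2/3}$, while the estimation rate is $n^{-4/7}$. Our estimator thus inherits the performance of the best candidate at the minimax scale, including its leading constant. This remains true when only a fraction $1/\log n$ of the data is held out. If $Z$ has dimension $d$, our $s$, $a$, and $r$ stand for the usual indices divided by $d$, which leaves the exponent $(s-r)/(s+a)$ unchanged.

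The condition $\gamma<2s$ covers the standard case $\gamma=1$ for every $s>1/2$. The threshold $2s$ cannot be raised when the design is unknown.

\begin{proposition}\label{p2}
Let $r=0$, $s>1/2$, $a>0$, and $2s<\gamma\le2s+4a$. There are a basis, kernels $\mathcal K$, and constants $A,c>0$ with the following property. For all large $n$ there are two candidates such that every estimator has regret at least
\[
c\,n^{-4s/(2s+4a+\gamma)}
\]
with probability at least $3/8$, under some distribution that satisfies Assumptions \ref{a1} and \ref{a2} and $\|g_0\|_s\le1$. This bound is polynomially larger than $n^{-s/(s+a)}$.
\end{proposition}

The proof hides one instrument in random signs, in the manner of \citet{RTLV09}. The mechanism is the one that limits inference with many weak instruments in linear models \citep{MS22}.

\section{Choice of regularization parameter}\label{s5}

We return to the estimator of BLL. Let $Z\in[0,1]$, let $\nu$ be Lebesgue measure, and take $r=0$. From a training sample of size $N$, their spline is
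\[
\widehat g_\lambda=\arg\min_g\ \frac1{N^2}\sum_{i,j\le N}\big(Y_i-g(Z_i)\big)\,\omega_0(W_i-W_j)\,\big(Y_j-g(Z_j)\big)+\lambda\int_0^1g''(z)^2dz,
\]
where $\omega_0$ is the characteristic function of a symmetric distribution with full support. We take the $\widehat g_\lambda$, for $\lambda$ in a grid $\Lambda$, as candidates. Let $\widehat\lambda$ be the value selected by \eqref{agg}, with $\mathcal H$ as in Section \ref{s4}, $R=\log n$, and $\alpha=1/n$.

Theorem \ref{t3} bounds the excess loss of $\widehat g_{\widehat\lambda}$ for each fixed $g_0$. To obtain optimality in the sense of \citet{Li86}, we must also show that the best spline is not unusually accurate. We do so for a typical function of smoothness $s$, drawn from a Gaussian prior as in the Bayesian model for splines \citep{Wah90}.

\begin{assumption}\label{a3}
(a) $W$ has a continuous component, and $|\ip{\varphi_j}{f}|\le Aj^{-2}\|f''\|_0$ for all $j\ge A$ and all $f$ with a square integrable second derivative.

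(b) $g_0=\sum_jj^{-s-1/2}\xi_j\varphi_j$ and $\varepsilon=\varepsilon^*+\sigma_0\zeta$ with $\sigma_0>0$. The variables $\xi_j$ and $\zeta$ are independent standard normals, independent of $(\varepsilon^*,Z,W)$.

(c) $\log N/\log n\to1$, $|\Lambda|=n^{o(1)}$, and $N^{1+4/(2s+2a+1)}\min\Lambda\to\infty$.
\end{assumption}

The basis condition holds for the interval wavelets of \citet{CDV93}. Part (c) allows a vanishing validation fraction. It also allows every penalty with $N\lambda\to\infty$, which is the range studied by BLL, as well as much smaller ones.

\begin{theorem}\label{t4}
Let Assumptions \ref{a1}, \ref{a2}, and \ref{a3} hold with $s>\max(1,\gamma)/2$. Then, under the joint law of $g_0$ and the data,
\[
\frac{\|\widehat g_{\widehat\lambda}-g_0\|_0}{\min_{\lambda\in\Lambda}\|\widehat g_\lambda-g_0\|_0}\ \longrightarrow\ 1\quad\text{in probability}.
\]
\end{theorem}

\section{Extension to a partly linear model}\label{s6}

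Sections \ref{s2} and \ref{s3} place no restriction on the space in which $Z$ takes its values. They therefore cover the model $Y=X^\top\beta_0+g_0(Z)+\varepsilon$ with bounded controls $X$. Take $(X,Z)$ as the regressor, and use the spaces of functions $x^\top\beta+g(z)$ with squared norm $|\beta|^2/R^2+\|g\|_H^2$. Theorems \ref{t1} and \ref{t2} then apply to the loss $|\beta-\beta_0|^2+\|g-g_0\|^2$. Theorem \ref{t1} also applies when the loss involves only one of the two components. Additive models are handled in the same way, with sums of univariate spaces.

\section{Concluding remarks}\label{s7}

Structural losses can be compared from instrumental variable data, and in mildly ill-posed problems the comparison costs much less than estimation. Our results have some limits. The procedure needs an upper bound on the noise level and on the radius of the smoothness class, although the latter may grow with $n$. Its constants are conservative, and we have not studied its numerical performance. The benchmark is the best candidate computed on the training sample, not on the full sample. Theorem \ref{t4} concerns a random structural function, and a version for each fixed function would be of interest. Finally, for $\gamma\ge2s$, Theorem \ref{t2} and Proposition \ref{p2} give bounds, but we do not determine the exact price.

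\appendix
\section{Proofs}

\textbf{Proof of Theorem \ref{t1}.}

\textbf{Step 1.} Fix $(u,b,t)$. The function $q_t$ depends only on the blocks $I_0,\dots,I_{t-1}$. Given these blocks and $(W_i)_{i\in I_t}$, the errors in $I_t$ are independent and sub-Gaussian. So $g_0$ violates \eqref{tests} with probability at most $2e^{-x}$. There are at most $M^2|\mathcal B|\bar L/2$ tests, hence $g_0\in\mathcal C$ with probability at least $1-\alpha$. We work on this event.

\textbf{Step 2.} Let $g_0\in\G_H$. The balls are nested, so $\widetilde g\in\G_H$, and $h=\widetilde g-g_0$ satisfies $\|h\|_H\le2$. For any $b$ with first component $H$, we have $\ip uh=\ip{d_0}{h}_H$ and therefore
\[
\ip uh=\Big\langle d_0-\frac1m\sum_t\sum_{i\in I_t}q_t(W_i)\Phi_{Z_i},\,h\Big\rangle_H+\sum_t\frac1m\sum_{i\in I_t}q_t(W_i)h(Z_i).
\]
Both $\widetilde g$ and $g_0$ satisfy \eqref{tests}, so the $t$-th term of the last sum is at most $2v_t$ in absolute value. This proves \eqref{ref}. In particular, $|\ip{f_l-f_k}{h}|\le2\rho_H\|f_l-f_k\|$ for all $k,l$.

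\textbf{Step 3.} By \eqref{diff} and the definition of $\widehat k$, for every $k$,
\[
\|f_{\widehat k}-g_0\|^2-\|f_k-g_0\|^2\le2\ip{f_{\widehat k}-f_k}{h}\le4\rho_H\big(\|f_{\widehat k}-g_0\|+\|f_k-g_0\|\big).
\]
This gives the second inequality in \eqref{oracle}.

For the first, let $V(\theta)=\sum_l\theta_l\|f_l-f_\theta\|^2$. Then $\sum_l\theta_l\|f_l-g\|^2=\|f_\theta-g\|^2+V(\theta)$ for every $g$. Half of the criterion in \eqref{agg} thus equals $\|f_\theta-\widetilde g\|^2+V(\theta)/2$. It is also the sum of $\|f_\theta-\widetilde g\|^2/2$ and a linear function of $\theta$. Comparing its minimizer with the $k$-th vertex gives
\[
\|\widehat f-\widetilde g\|^2+\tfrac12V(\widehat\theta)+\tfrac12\|\widehat f-f_k\|^2\le\|f_k-\widetilde g\|^2.
\]
Since $V(\widehat\theta)+\|\widehat f-f_k\|^2=\sum_l\widehat\theta_l\|f_l-f_k\|^2$, it follows that
\[
\|\widehat f-g_0\|^2-\|f_k-g_0\|^2\le\sum_l\widehat\theta_l\Big\{2\ip{f_l-f_k}{h}-\tfrac12\|f_l-f_k\|^2\Big\}\le\sup_{t\ge0}\Big(4\rho_Ht-\frac{t^2}2\Big)=8\rho_H^2.\qquad\square
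\]

\medskip\noindent\textbf{Proof of Proposition \ref{p1}.}

\textbf{Step 1 (operators).} Write $K=K_\omega$ and $|\cdot|$ for the norm of $\mathcal F$. Define operators from $H$ to $\mathcal F$ by
\[
Bh=E[\psi(W)h(Z)],\qquad B_th=\frac1m\sum_{i\in I_t}\psi(W_i)h(Z_i).
\]
Put $S=B^*B+\tau I$ and $S_0=B_0^*B_0+\tau I$. Then $|Bh|=|h|_\omega\le\kappa\|h\|_H$, so $\|S\|_{op}\le\kappa^2+\tau$. Assumption \ref{a1}(c) gives $|\psi|^2\le K$ and $\Gamma:=E[\psi(W)\otimes\psi(W)]\preceq I$.

The set $\mathcal E$ is the image of $\G_H$ under $\sqrt\tau S^{-1/2}$. With $\widetilde\Phi_z=S^{-1/2}\Phi_z$, this yields
\begin{gather*}
\mu:=\sup_{\mathcal E}\ip uh=\sqrt\tau\|S^{-1/2}d_0\|_H,\qquad
\sup_{\mathcal E}\|h\|_\infty^2=\tau\sup_z\|\widetilde\Phi_z\|_H^2,\\
\sup_{\mathcal E}E[h(Z)^2]=\tau\|E[\widetilde\Phi_Z\otimes\widetilde\Phi_Z]\|_{op}.
\end{gather*}

Identify $q\in\mathcal F$ with the function $\ip{q}{\psi(\cdot)}_{\mathcal F}$. Let $\Psi\bm c=\sum_{i\in I_0}c_i\psi(W_i)$, so that $\Psi^*\Psi=\bm\Omega$ and $B_0B_0^*=\Psi\bm G\Psi^*/m^2$. We have $B_0S_0^{-1}=(B_0B_0^*+\tau I)^{-1}B_0$ and $(B_0B_0^*+\tau I)^{-1}\Psi=\Psi(\bm{G\Omega}/m^2+\tau\bm I)^{-1}$. Hence \eqref{q} and \eqref{d} read
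\begin{equation}\label{rec}
q_t=B_0S_0^{-1}d_{t-1},\qquad d_t=(B_0-B_t)^*q_t.
\end{equation}

\textbf{Step 2 (concentration).} Consider the rank-one operator $X=\psi(W)\otimes\widetilde\Phi_Z$, whose mean is $BS^{-1/2}$. It satisfies
\[
E[XX^*]\preceq\sup_z\|\widetilde\Phi_z\|_H^2\,\Gamma,\qquad E[X^*X]\preceq K\,E[\widetilde\Phi_Z\otimes\widetilde\Phi_Z],\qquad\|X\|_{op}^2\le K\sup_z\|\widetilde\Phi_z\|_H^2.
\]
So Lemma \ref{l1} applies with $v=m\eta^2/(64y)$. It also applies to $\psi(W)\otimes\psi(W)$ with $v=K$. Let $\Gamma_t$ be the average of the latter over $I_t$. Outside an event of probability $12K(2L+1)e^{-y}\le36ne^{-y}=\alpha$,
\begin{equation}\label{event}
\|(B_t-B)S^{-1/2}\|_{op}\le\frac{3\eta}8\quad(0\le t\le L),\qquad\|\Gamma_t\|_{op}\le4\quad(1\le t\le L).
\end{equation}
These inequalities do not involve $u$, and the rest of the proof is deterministic.

\textbf{Step 3 (contraction).} By the triangle inequality in $\mathcal F\oplus H$ and \eqref{event},
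\[
\|S_0^{1/2}h\|_H\ge\|S^{1/2}h\|_H-|(B_0-B)h|\ge\tfrac45\|S^{1/2}h\|_H.
\]
Therefore $\|S_0^{-1/2}d\|_H\le\frac54\|S^{-1/2}d\|_H$ for all $d\in H$. Put $p_t=\|S_0^{-1/2}d_t\|_H$. As $\|B_0S_0^{-1/2}\|_{op}\le1$, \eqref{rec} and \eqref{event} give
\[
|q_t|\le p_{t-1},\qquad\|S^{-1/2}d_t\|_H\le\tfrac34\eta\,p_{t-1},\qquad p_t\le\eta\,p_{t-1}.
\]
Since $p_0\le\frac54\mu/\sqrt\tau$ and $\eta\le1/2$, we obtain
\begin{equation}\label{sum}
\sum_{t=1}^Lp_{t-1}\le\frac{5\mu}{2\sqrt\tau},\qquad\|d_L\|_H\le\sqrt{\kappa^2+\tau}\,\|S^{-1/2}d_L\|_H\le\eta^L\sqrt{1+\kappa^2/\tau}\;\mu.
\end{equation}

\textbf{Step 4 (bias and noise).} By \eqref{rec}, $d_{t-1}-d_t-B_t^*q_t=d_{t-1}-B_0^*q_t=\tau S_0^{-1}d_{t-1}$. Summing over $t$,
\[
d_0-\sum_{t=1}^LB_t^*q_t=d_L+\sum_{t=1}^L\tau S_0^{-1}d_{t-1}.
\]
The left side is the function whose norm appears in \eqref{rho}. As $\|\tau S_0^{-1}d_{t-1}\|_H\le\sqrt\tau p_{t-1}$, \eqref{sum} bounds that norm by $\{5/2+\eta^L\sqrt{1+\kappa^2/\tau}\}\mu$. Finally,
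\[
v_t=\sigma\sqrt{2x\ip{q_t}{\Gamma_tq_t}_{\mathcal F}/m}\le2\sigma\sqrt{2x/m}\;p_{t-1},
\]
so that $\sum_tv_t\le5\sigma\sqrt{2x/(m\tau)}\,\mu$.\hfill$\square$

\medskip\noindent\textbf{Proof of Theorem \ref{t2}.}

(a) Let $C_1=1024A^2$ and $\tau_0=C_1(\ell+K_\omega y\bar L\delta_*^2)/n$. Since $\delta_*\le A$, we have $1/n\le\tau_0\le C_1(1+A^2)\le n$ for $C$ large. Choose $L=\bar L$ and a grid point $\tau\in[\tau_0,2\tau_0]$. Suppose that some $h\in\mathcal E$ had $\|h\|>\delta_*$. Then \eqref{fs} would give
\[
\|Th\|_W^2\le2A\tau_0+e^2\|h\|^2\le2AC_1(\ell/n+\bar e^2\|h\|^2).
\]
This contradicts the definition of $\delta_*$ once $C\ge2AC_1$. Hence $\|h\|\le\delta_*$ on $\mathcal E$, and
\[
\eta^2\le\frac{256y\bar L\,A^2(1+K_\omega\delta_*^2)}{n\tau_0}\le\frac14.
\]
Moreover $K_\omega y\le m$, $\eta^L\le1/n$, $\kappa^2/\tau\le A^2n$, and $x/(m\tau)\le1$. Proposition \ref{p1} gives the claim.

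(b) Take $h\in\G$ with $\|Th\|_W^2\le1/n$ and $\|h\|\ge\delta_n/2$. Apply Lemma \ref{l2} with $k=1$ and $h_1=h\min\{1,\sigma/(8A)\}$, repeating candidates if $M>2$.

(c) Let $h$ belong to the set defining $\delta_*$. Then $h/\max(1,\sqrt n\|Th\|_W)$ belongs to the set defining $\delta_n$. Thus
\[
\|h\|^2\le\delta_n^2(1+n\|Th\|_W^2)\le(1+C\ell)\delta_n^2+\|h\|^2/2.\qquad\square
\]

\medskip\noindent\textbf{Proof of Theorem \ref{t3}.} Here $\lesssim$ hides constants that depend only on $(s,r,a,\gamma,A,\sigma)$.

\textbf{Step 1 (choice of $b$).} The set $\mathcal B$ has polylogarithmic size, so
\[
1\le x\lesssim\log(M/\alpha)+\log\log n\lesssim n^{1/(2s+2a+1)}.
\]
Let $J=\lceil(n/x)^{1/(2s+2a)}\rceil$. For large $n$ we have $n^{1/(2s+2a+1)}\lesssim J\le n$. Let $s'$ be the largest grid value not above $s$, and let $H$ be the corresponding space. Then $g_0\in\G_H$, and $J^{-s'}\lesssim J^{-s}$ because $s-s'\le1/\log n$. Take a grid point $\tau\in[x/n,2x/n]$, so that $\tau\lesssim J^{-2s-2a}$. Take $\omega$ from Assumption \ref{a2}(b), which is possible since $J^\gamma\lesssim n^{\gamma/(2s+2a)}$ and $\gamma<2s$. For the same reason, $K_\omega y\le m$ for any fixed $L$ and large $n$.

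\textbf{Step 2 (size of $\mathcal E$).} Every $h\in\mathcal E$ has $\|h\|_{s'}\le R$ and $|h|_\omega^2\le\tau$. So $\|h-\Pi_Jh\|_0\lesssim RJ^{-s}$, and Assumption \ref{a2}(b) gives $\|h\|_0\lesssim RJ^{-s}$. It follows that
\[
\|h\|_r^2\le J^{2r}\|h\|_0^2+R^2J^{2r-2s'}\lesssim R^2J^{2r-2s},\qquad E[h(Z)^2]\lesssim R^2J^{-2s}.
\]
Summing Assumption \ref{a2}(a) over dyadic blocks gives $\sum_{j>J}j^{-2s'}\varphi_j(z)^2\lesssim J^{1-2s'}$. By the Cauchy--Schwarz inequality,
\[
\|h\|_\infty\le\sqrt{AJ}\,\|h\|_0+R\sup_z\Big(\sum_{j>J}j^{-2s'}\varphi_j(z)^2\Big)^{1/2}\lesssim RJ^{1/2-s}.
\]
Similarly $\kappa\lesssim R$.

\textbf{Step 3 (upper bound).} Since $m\tau\ge x/(4L)$, Step 2 gives
\[
\eta^2\lesssim LyR^2J^{\max(1,\gamma)-2s}.
\]
Both $y$ and $R$ are $O(\log n)$. Hence there is $c>0$, not depending on $L$, such that $\eta\le n^{-c}$ for each fixed $L$ and all large $n$. Choose $L=\lceil1/c\rceil$. Then the factor in braces in Proposition \ref{p1} is bounded, and $\rho_H\lesssim RJ^{r-s}$ with probability at least $1-\alpha$. Together with Theorem \ref{t1}, this proves (a).

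\textbf{Step 4 (lower bound).} Now let
\[
k=\min\big\{\lfloor\log_2M\rfloor,\lfloor n^{1/(2s+2a+1)}\rfloor\big\},\qquad J=\lceil(n/k)^{1/(2s+2a)}\rceil\ge k.
\]
For $J<j\le J+k$, put $h_j=c\,k^{-1/2}J^{-s}(J/j)^r\varphi_j$. These functions are orthogonal for the loss, with $\|h_j\|_r^2=c^2J^{2r-2s}/k$. Every signed sum $g$ of them satisfies
\[
\|g\|_s\le2^sc,\qquad\|g\|_\infty\le c\sqrt{2A}\,J^{1/2-s}\le c\sqrt{2A}.
\]
Also $n\|Th_j\|_W^2\le Ac^2$ by Assumption \ref{a2}(c). For $c$ small, Lemma \ref{l2} gives $\Delta_n(M)\ge c^2J^{2r-2s}/8$, which proves (b).\hfill$\square$

\medskip\noindent\textbf{Proof of Proposition \ref{p2}.}

\textbf{Step 1 (designs).} Let $\nu$ be Lebesgue measure on the circle $[0,1)$, with the trigonometric basis and $\varphi_1=1$. Let $W=(W_1,W_2)$ be uniform on $[0,1)^2$. The family $\mathcal K$ consists of the kernels
\[
\omega_i(w,w')=\frac12\sum_{j\le2^i}\varphi_j(w_1)\varphi_j(w_1')+2^{i-1}1\{\lfloor2^iw_2\rfloor=\lfloor2^iw_2'\rfloor\},\qquad2^i\le n.
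\]
Each is the average of two projection kernels, so Assumption \ref{a1}(c) holds with $K_{\omega_i}=2^{i+1}$.

By P\'olya's criterion, there is a symmetric variable $V$ on the circle with Fourier coefficients $(1+|k|)^{-a}$. Let $P_0(dz\mid w_1)$ be the equal mixture of $\nu$ and the law of $w_1+V$. Its conditional expectation operator maps $\varphi_j$ to $t_j\varphi_j(w_1)$, with $t_j\asymp j^{-a}$.

Let $J=\lceil C_0n^{2/(2s+4a+\gamma)}\rceil$ for a large constant $C_0$, and let $D\in[J^\gamma,2J^\gamma)$ be a power of two. Split $[0,1)$ into $D$ equal cells. Let $\chi$ equal $1$ on the left half of each cell and $-1$ on the right half. For signs $\xi_1,\dots,\xi_D$, let $\xi(w_2)=\xi_c\chi(w_2)$ on cell $c$. Define
\begin{align*}
\bar P(dz\mid w_1)&=P_0(dz\mid w_1)-t_J\varphi_J(w_1)\varphi_J(z)\,dz,\\
P_\xi(dz\mid w)&=\bar P(dz\mid w_1)+t_J\xi(w_2)\varphi_J(z)\,dz.
\end{align*}
For large $n$ both are probability kernels, and $\bar P\ge\nu/4$. Under $P_\xi$, the regressor is uniform and
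\[
Th=\sum_{j\ne J}t_jh_j\varphi_j(W_1)+t_Jh_J\,\xi(W_2).
\]
Given $J'$, take $2^i\in[4J'^\gamma,8J'^\gamma)$. Then $2^i\ge J'$, and if $J'\ge J$ the function $\xi$ is constant on the dyadic intervals of length $2^{-i}$. So $|h|_{\omega_i}^2\ge\frac12\sum_{j\le J'}t_j^2h_j^2$. Assumption \ref{a2} therefore holds, with $A$ depending only on $a$.

\textbf{Step 2 (outcomes).} Let $\beta=J^{-s}$. The candidates are $\pm\beta\varphi_J$, and $g_0=\vartheta\beta\varphi_J$ for a sign $\vartheta$. Given $W$, let $Y\in\{-\sigma/2,\sigma/2\}$ be independent of $Z$, with mean $\vartheta\beta t_J\xi(W_2)$. Then $E[\varepsilon\mid W]=0$, and $|\varepsilon|\le\sigma$ for large $n$. Assumption \ref{a1}(a) follows from Hoeffding's lemma.

Condition on all $W_i$. As a reference law, take $Z_i\sim\bar P(\cdot\mid W_{i1})$ and independent symmetric $Y_i=\pm\sigma/2$. An observation in cell $c$ has density $(1+\xi_cF_i)(1+\vartheta\xi_cG_i)$, where
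\[
F_i=\chi(W_{i2})\,t_J\varphi_J(Z_i)\frac{d\nu}{d\bar P}(Z_i),\qquad G_i=4\chi(W_{i2})\,\beta t_JY_i/\sigma^2.
\]
Under the reference law these variables are independent and centered, with $|F_i|\le4\sqrt2\,t_J$ and $|G_i|=2\beta t_J/\sigma$.

\textbf{Step 3 (distance between mixtures).} Draw the $\xi_c$ as independent uniform signs. For a cell with $n_c$ observations, let $F^\pm=\prod_i(1\pm F_i)$, $F^e=(F^++F^-)/2$, and $F^o=(F^+-F^-)/2$. Define $G^e$ and $G^o$ in the same way. The mixture density of the cell is $F^eG^e+\vartheta F^oG^o$.

The squared Hellinger distance $\mathsf h^2(p,q)=\int(\sqrt p-\sqrt q)^2$ is subadditive over products, and $\mathsf h^2\le\int(p-q)^2/(p+q)\le2\mathsf h^2$. Hence
\[
E\big[(F^o)^2/F^e\big]\le\mathsf h^2(F^+,F^-)\le2\sum_iE[F_i^2],
\]
and likewise for $G$. By independence, the squared Hellinger distance between the cell densities for $\vartheta=1$ and $\vartheta=-1$ is at most
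\[
2\,E\big[(F^o)^2/F^e\big]\,E\big[(G^o)^2/G^e\big]\le Cn_c^2\beta^2t_J^4.
\]
Sum over cells and average over the $W_i$. The squared distance between the two mixtures is at most
\[
C\beta^2t_J^4(n+n^2/D)\le C'\big(nJ^{-2s-4a}+n^2J^{-2s-4a-\gamma}\big).
\]
Since $\gamma\le2s+4a$, this is at most $1/16$ for $C_0$ large. The total variation distance is then at most $1/4$. So for any estimator $f$ there is a pair $(\vartheta,\xi)$ under which $\|f-g_0\|_0\ge\beta$ with probability at least $3/8$. As $g_0$ is a candidate, the regret is then at least $\beta^2=J^{-2s}$.\hfill$\square$

\medskip\noindent\textbf{Proof of Theorem \ref{t4}.}

\textbf{Step 1 (variance of the splines).} By Section 2.2 of BLL, $\widehat g_\lambda$ is almost surely unique and linear in the training outcomes. Write $\widehat g_\lambda=S_\lambda\bm Y$, where $S_\lambda:\mathbb R^N\to L^2(\nu)$ depends only on the $(Z_i,W_i)$. Let $J=\lceil N^{1/(2s+2a+1)}\rceil$. All sums over $j$ below run over $J<j\le2J$.

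Let $\bm\varphi_j=(\varphi_j(Z_i))_{i\le N}$. Condition on the $(\varepsilon_i^*,Z_i,W_i)$ and on the $\xi_j$ outside this range. Then $\widehat g_\lambda-g_0$ is a Gaussian vector in $L^2(\nu)$ with total variance
\[
V_\lambda=\sum_jj^{-2s-1}\|S_\lambda\bm\varphi_j-\varphi_j\|_0^2+\sigma_0^2\|S_\lambda\|_{HS}^2.
\]
We claim that
\begin{equation}\label{V}
\max_{\lambda\in\Lambda}J^{-2s}/V_\lambda=O_p(1).
\end{equation}

Let $\pi_\lambda=\sum_j\ip{\varphi_j}{S_\lambda\bm\varphi_j}$. If $\pi_\lambda\le J/2$, then $\sum_j(1-\ip{\varphi_j}{S_\lambda\bm\varphi_j})^2\ge J/4$, and so $V_\lambda\ge(2J)^{-2s-1}J/4$. It remains to treat the $\lambda$ with $\pi_\lambda>J/2$.

Write $\bm\varphi_j=\bm p_j+\bm v_j$, where $\bm p_j=((T\varphi_j)(W_i))_{i\le N}$. Let $\bm\Omega_0=[\omega_0(W_i-W_{i'})/N^2]$. Comparing the spline criterion at $S_\lambda\bm v_j$ with its value at zero gives
\[
\lambda\|(S_\lambda\bm v_j)''\|_0^2\le\bm v_j^\top\bm\Omega_0\bm v_j.
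\]
The entries of $\bm v_j$ are independent and centered given the instruments, so the right side has expectation at most $A/N$. By Assumption \ref{a3}(a,c),
\[
\max_{\lambda\in\Lambda}\sum_j|\ip{\varphi_j}{S_\lambda\bm v_j}|=O_p\big(J\cdot J^{-2}(N\min\Lambda)^{-1/2}\big)=o_p(J).
\]
With probability tending to one, every $\lambda$ with $\pi_\lambda>J/2$ therefore satisfies
\[
\frac J4\le\sum_j\ip{\varphi_j}{S_\lambda\bm p_j}\le\|S_\lambda\|_{HS}\Big(\sum_j|\bm p_j|^2\Big)^{1/2}.
\]
By Assumption \ref{a2}(c), $\sum_j|\bm p_j|^2=O_p(NJ^{1-2a})$. Since $J^{1+2a}/N\ge J^{-2s}$, we get $J^{-2s}/\|S_\lambda\|_{HS}^2=O_p(1)$ uniformly over these $\lambda$. This proves \eqref{V}.

\textbf{Step 2 (loss of the best spline).} Fix $\epsilon>0$. By Lemma \ref{l3}, the probability that $\|\widehat g_\lambda-g_0\|_0^2\le n^{-\epsilon}V_\lambda$ for some $\lambda\in\Lambda$ is at most $2|\Lambda|n^{-\epsilon/2}$, which tends to zero. With \eqref{V} and $N=n^{1+o(1)}$, we obtain, with probability tending to one,
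\begin{equation}\label{low}
\min_{\lambda\in\Lambda}\|\widehat g_\lambda-g_0\|_0^2\ge n^{-2s/(2s+2a+1)-2\epsilon}.
\end{equation}

\textbf{Step 3 (conclusion).} Choose $s_1\in(\max(1,\gamma)/2,s)$ so close to $s$ that $s_1/(s_1+a)>2s/(2s+2a+1)$. The norm $\|g_0\|_{s_1}$ is almost surely finite, so it is at most $R=\log n$ with probability tending to one. Apply Theorem \ref{t3}(a) with smoothness $s_1$, conditionally on $g_0$ and the training sample. With probability tending to one,
\[
\|\widehat g_{\widehat\lambda}-g_0\|_0\le\min_{\lambda\in\Lambda}\|\widehat g_\lambda-g_0\|_0+n^{-s_1/(2s_1+2a)+o(1)}.
\]
For $\epsilon$ small, \eqref{low} shows that the last term is negligible relative to the minimum.\hfill$\square$

\section{Auxiliary lemmas}

\begin{lemma}\label{l1}
Let $X_1,\dots,X_m$ be independent copies of a random operator $X$ of rank at most one between separable Hilbert spaces. Suppose that $\|X\|_{op}^2\le Kv$ with $K\ge1$, and that $E[XX^*]$ and $E[X^*X]$ have norm at most $v$. If $1\le y\le m/K$, then
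\[
P\Big(\Big\|\frac1m\sum_iX_i-E[X]\Big\|_{op}>3\sqrt{vy/m}\Big)\le12Ke^{-y}.
\]
\end{lemma}

\begin{proof}
We use Theorem 7.3.1 of \citet{Tro15}. Let $\Xi$ be a sum of independent centered matrices of norm at most $\beta$. Let $V_1\succeq E[\Xi\Xi^*]$ and $V_2\succeq E[\Xi^*\Xi]$, and put $w=\max(\|V_1\|_{op},\|V_2\|_{op})$. The theorem states that, for $t\ge\sqrt w+\beta/3$,
\[
P(\|\Xi\|_{op}\ge t)\le4\,\frac{\operatorname{tr}V_1+\operatorname{tr}V_2}{w}\exp\Big(-\frac{t^2/2}{w+\beta t/3}\Big).
\]
In finite dimension, take $\Xi=\sum_i(X_i-E[X])$ and $\beta=2\sqrt{Kv}$. Take $V_2=mE[X^*X]$, and let $V_1$ be $mE[XX^*]$ enlarged along its top eigenvector so that $w=mv$. As $X$ has rank at most one, the ratio of traces to $w$ is at most $2K+1\le3K$. For $t=\sqrt{2wy}+2\beta y/3$, the exponential is at most $e^{-y}$. Since $Ky\le m$, we have $t\le(\sqrt2+4/3)\sqrt{mvy}$, which gives the claim. In general, compress $X$ by increasing finite-rank projections on both sides. The hypotheses are preserved, and the norms of the compressed sums increase to the full norm.
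\end{proof}

\begin{lemma}\label{l2}
Fix a design. Let $h_1,\dots,h_k$ be orthogonal for $\ip\cdot\cdot$, with $\|h_j\|=\beta$ and $n\|Th_j\|_W^2\le\sigma^2/64$. Suppose that each of the $2^k$ signed sums of the $h_j$ belongs to $\G$ and is bounded by $\sigma/2$. Then $\Delta_n(2^k)\ge k\beta^2/8$.
\end{lemma}

\begin{proof}
We apply Assouad's argument to the indirect regression submodel of \citet{CR11}. Take the signed sums as candidates. When $g_0$ is one of them, let $Y=(Tg_0)(W)+\sigma\zeta/2$ for an independent standard normal $\zeta$. Then $\varepsilon=\sigma\zeta/2+(Tg_0)(W)-g_0(Z)$ obeys Assumption \ref{a1}(a), by Hoeffding's lemma.

Changing the $j$-th sign gives a Kullback--Leibler divergence of $8n\|Th_j\|_W^2/\sigma^2\le1/8$, and so a total variation distance of at most $1/4$. For an estimator $f$, let $Q$ count the $j$ for which the sign of $\ip f{h_j}$ is wrong. Under uniform signs, $E[Q]\ge3k/8$. Since $Q\le k$, it follows that $P(Q\ge k/8)\ge2/7>1/4$. The regret is $\|f-g_0\|^2\ge Q\beta^2$.
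\end{proof}

\begin{lemma}\label{l3}
Let $X$ be a Gaussian vector in a Hilbert space, with arbitrary mean and total variance $V>0$. Then $P(\|X\|^2\le tV)\le2\sqrt t$ for all $t>0$.
\end{lemma}

\begin{proof}
Let $\mu_i$ be the eigenvalues of the covariance operator. For $\theta>0$,
\[
E\big[e^{-\theta\|X\|^2}\big]\le\prod_i(1+2\theta\mu_i)^{-1/2}\le(1+2\theta V)^{-1/2}.
\]
Apply Markov's inequality with $\theta=1/(2tV)$.
\end{proof}

\end{document}
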